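\documentclass[english,aps,manuscript]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{float}
\usepackage{babel}

\begin{document}

\title{Long-Lived Majorana Neutrino and the $W_{R}$ Reach of TeV Scale $ep$ Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Production of the heavy Majorana neutrino $N_e$ through $W_R$ exchange at future $ep$ colliders is studied in the region where $N_e$ travels a visible distance and decays inside the beam pipe. This signature avoids the charge misidentification background which limits the prompt search $e^-p\to e^+X$. At leading order we derive a closed-form lower bound on the number of such events after cuts, and an upper bound on the reach of any search for this production process. The proton enters only through low moments of its parton distributions. For full reconstruction efficiency and negligible instrumental background, the best 95\% CL reach of the LHeC in the $W_R$ mass lies between 13.1 and 18.1 TeV, compared with 6.5 TeV found for the prompt search. The corresponding intervals are 28.9--38.9 TeV for FCC-eh and 45.9--59.7 TeV for a 1 TeV linac combined with the FCC. The lower ends are obtained at $N_e$ masses of 53, 105 and 181 GeV. The LHeC reach stays above the prompt one with as many as 500 background events, or with an efficiency as low as 10\%.
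\end{abstract}
\maketitle

\section*{1. Introduction}

The Standard Model (SM) describes the Higgs boson well, but it explains neither the violation of parity nor the masses of neutrinos. Left-right symmetric models \cite{LR} relate the two problems. They predict a heavy charged boson $W_R$ and heavy Majorana neutrinos $N_e$, $N_\mu$, $N_\tau$, which can appear at hadron colliders as same-sign lepton pairs with jets \cite{KS}. The LHC has pushed the $W_R$ mass above 4--5.7 TeV, depending on the channel (see \cite{NN}). A future collider therefore has to reach well beyond this range.

At $ep$ colliders $N_e$ is produced singly by $t$-channel $W_R$ exchange \cite{BG}, with a rate that grows with right-handed beam polarization \cite{MR}. Kaya, Sahin and Sultansoy \cite{KSS} estimated the potential of LHC and FCC based machines in the channel $e^-p\to e^+X$, which they treated as free of background. Lindner, Queiroz, Rodejohann and Yaguna \cite{LQRY} then showed that this search is limited by ordinary $e^-jjj$ events with a misidentified electron charge. For the LHeC with 60 GeV electrons, 80\% polarization and 1 ab$^{-1}$, they found a 95\% CL reach of 4, 5.5 and 6.5 TeV for misidentification rates of $10^{-2}$, $10^{-3}$ and $10^{-4}$. With 140 GeV electrons their best value is almost 8 TeV. Recently Yan et al.\ \cite{Yan} reported a $5\sigma$ reach of 11 TeV for an FCC based collider with $\sqrt s=5.29$ TeV and 2 ab$^{-1}$.

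All these studies consider prompt decays. However, for $W_R$ masses of order 10 TeV an electroweak scale $N_e$ is long-lived. Displaced decays in the left-right model have been studied for the LHC \cite{HHK,NNP} and for lepton colliders \cite{UC,FKNN}. At $ep$ colliders they have been studied for neutrinos produced by active-sterile mixing \cite{AFH} or by leptoquarks \cite{Cottin}. The idea of the signature comes from these works. To our knowledge its $W_R$ reach at $ep$ colliders has not been determined.

In this paper we show that the displaced search doubles the $W_R$ reach of the LHeC, and that no other search for the same production process can do better by more than a factor 1.4. The calculation is analytic and is done at leading order in the parton model. Detector efficiency and instrumental background are not calculated; they are kept as parameters. Section 2 lists the collider and detector parameters, and Section 3 specifies the model and the parton input. The two bounds are derived and evaluated in Section 4. Other colliders are discussed in Section 5, and Section 6 contains the conclusions.

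\section*{2. Options for TeV scale $ep$ colliders}

Table I lists the machines considered. Energies and integrated luminosities are taken from the earlier studies, so that the results can be compared directly. As in \cite{LQRY}, we use the electron polarization $P=+0.8$.

\begin{table}[H]
\caption{Collider options, with $s=4E_eE_p$.}
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $E_e$, GeV & $E_p$, TeV & $s$, TeV$^2$ & $L_{int}$, fb$^{-1}$ & Ref.\\
\hline\hline
LHC-60 (LHeC) & 60 & 7 & 1.68 & 1000 & \cite{LQRY}\\
LHC-140 & 140 & 7 & 3.92 & 1000 & \cite{LQRY}\\
LHC-500 (OPERL500) & 500 & 7 & 14 & 300 & \cite{KSS}\\
FCC-60 (FCC-eh) & 60 & 50 & 12 & 3000 & \cite{AFH}\\
FCC-140 & 140 & 50 & 28 & 2000 & \cite{Yan}\\
FCC-1000 (OPERL1000) & 1000 & 50 & 200 & 1000 & \cite{KSS}\\
\hline
\end{tabular}
\end{table}

For all options we assume a detector of the LHeC type \cite{LHeC}. It covers polar angles from $1^\circ$ to $179^\circ$, and the beam pipe is nowhere closer than 22 mm to the beam. The transverse size of the interaction region is about 7 $\mu$m and the tracking resolution is about 8 $\mu$m. On this basis a displacement of 40 $\mu$m was taken as resolvable in \cite{AFH}. We require ten times more.

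\section*{3. Description of the model}

The gauge group is $SU(3)_C\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, and the interaction needed here is
\begin{equation}
\mathcal L=-\frac{g_R}{\sqrt2}\Big[\bar N_e\gamma^\mu P_R\,e+\sum_i\bar u_i\gamma^\mu P_R\,d_i\Big]W^+_{R\mu}+h.c.
\end{equation}
We take $g_R=g_L$ and, following \cite{KSS}, neglect mixing among fermions and among vector bosons. We write
\[
m=m_{N_e},\qquad M=m_{W_R},\qquad G=G_Fm_W^2/M^2 .
\]

Below the top threshold $N_e$ decays to $e^\pm q\bar q'$. There are two charges, three colours and two generations, each with the width $G^2m^5/192\pi^3$. Hence (see also \cite{UC})
\begin{equation}
\Gamma=\frac{G^2m^5}{16\pi^3},\qquad
c\tau=17.2\ \mu{\rm m}\left(\frac{M}{10\ {\rm TeV}}\right)^4\left(\frac{100\ {\rm GeV}}{m}\right)^5 .
\label{tau}
\end{equation}

We assume that the parton distributions and the valence distribution $u_v=u-\bar u$ are non-negative. We use the sum rule $\int_0^1u_v\,dx=2$ and three numbers,
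\begin{equation}
U=\int_0^1xu_v\,dx,\qquad
\rho=\frac1U\int_0^1x^2u_v\,dx,\qquad
K=\int_0^1x\Big[u+c+\tfrac13(\bar d+\bar s+\bar b)\Big]dx .
\end{equation}
At the scale 2 GeV, fits to data give $U\simeq0.30$, $U\rho\simeq0.087$ and $D\equiv\int xd_v\,dx\simeq0.12$ \cite{Moments}. The total momentum fraction of quarks and antiquarks is $\Sigma\simeq0.59$ \cite{Lin}.

The typical momentum transfer in our process is $\sqrt s/3$, so the relevant factorization scales $\mu_F$ lie between 0.3 and 5 TeV. In this range $R=\alpha_s(\mu_F)/\alpha_s(2\ {\rm GeV})$ falls from $1/3$ to $1/4$. Leading order evolution with five flavours multiplies $U$ and $D$ by $R^{32/69}$ and $\rho$ by $R^{18/69}$, while $\Sigma$ decreases. This gives $U=0.180$--$0.158$ and $\rho=0.218$--$0.202$.

The antiquarks carry the momentum fraction $(\Sigma-U-D)/2$, of which $\bar u+\bar c$ carry at most half. Therefore $K\le U+(\Sigma-U-D)/3<0.30$. For all machines we adopt
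\begin{equation}
U=0.15,\qquad\rho=0.23,\qquad K=0.30 .
\label{input}
\end{equation}
Each number is rounded in the direction that weakens the bound in which it appears.

\section*{4. Production and displaced decay of the Majorana neutrino at $ep$ colliders}

Let $\hat s=xs$, $\kappa=m^2/\hat s$ and $y=Q^2/\hat s$, where $0\le y\le1-\kappa$. For a right-handed electron and an unpolarized parton the tree level cross sections are
\begin{equation}
\frac{d\hat\sigma(e^-u\to N_ed)}{dy}=\frac{G^2\hat s}{\pi}\,\frac{1-\kappa}{(1+Q^2/M^2)^2},\qquad
\frac{d\hat\sigma(e^-\bar d\to N_e\bar u)}{dy}=\frac{G^2\hat s}{\pi}\,\frac{(1-y)(1-\kappa-y)}{(1+Q^2/M^2)^2}.
\label{xs}
\end{equation}
Event numbers are conveniently measured in units of
\begin{equation}
n_0=L_{int}\,\frac{1+P}{2}\,\frac{G^2s}{\pi}
=703.5\ \frac{1+P}{2}\ \frac{L_{int}}{{\rm fb}^{-1}}\ \frac{s}{{\rm TeV}^2}\left(\frac{{\rm TeV}}{M}\right)^4 .
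\label{n0}
\end{equation}

\subsection*{Upper bound for any search}

Replace the denominators in (\ref{xs}) by 1. The integrals over $y$ are then $G^2\hat s/\pi$ times $(1-\kappa)^2\le1$ and $(1-\kappa)^2(2+\kappa)/6\le1/3$, respectively. Thus, for every $m$, the expected number of produced neutrinos satisfies
\begin{equation}
n_{tot}\le Kn_0 .
\label{upper}
\end{equation}

With probability $e^{-n_{tot}}$ no neutrino is produced, and the data are then distributed as under the background hypothesis. For any set $E$ of experimental outcomes it follows that $P_{s+b}(E)\ge e^{-n_{tot}}P_b(E)$. In the $CL_s$ prescription \cite{Read} this gives $CL_s\ge e^{-n_{tot}}$ for every test statistic. An exclusion at 95\% CL therefore needs $Kn_0\ge\ln20$, that is
\begin{equation}
M\le M_{max}=m_W\left[\frac{(1+P)\,K\,G_F^2\,s\,L_{int}}{2\pi\ln20}\right]^{1/4}.
\label{ceiling}
\end{equation}
This holds for every search for the processes (\ref{xs}), whatever the cuts, the backgrounds and the decay modes of $N_e$.

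\subsection*{Selection of displaced events}

We select events with one prompt jet and one secondary vertex containing an electron or positron together with hadrons. The requirements are:

(a) the prompt jet has $p_T>p_0=20$ GeV;

(b) the lepton has $k_T>k_0=5$ GeV;

(c) the hadrons from the secondary vertex have invariant mass above $m_0=7$ GeV;

(d) the lepton and all three final quarks have $|\eta|<\eta_0=4.7$;

(e) the distance of the secondary vertex from the beam lies between $r_1=0.4$ mm and $r_2=20$ mm.

The background of \cite{LQRY} is prompt and fails (e). The vertex lies in the vacuum, which removes photon conversions and interactions in the detector material. The $\tau$ lepton and all known weakly decaying hadrons are lighter than 6.3 GeV, so their decays fail (c). What remains is instrumental, for example two nearby $b$ decays reconstructed as one vertex. Since the selection does not use the lepton charge, both $e^+$ and $e^-$ events count.

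\subsection*{Lower bound on the displaced signal}

Define $\bar s=Us/2$, $\Delta=r_2-r_1$ and
\begin{align}
A&=1-\frac{2m^2+4p_0^2}{\bar s}-\frac{2\pi k_0}{\sqrt{\bar s}}-\frac{2m_0^2}{m^2}
-4e^{-2\eta_0}\left(\frac{\rho E_p}{E_e}+\frac{2E_e}{UE_p}\right),\label{A}\\
B&=\frac{\pi r_1m}{c\tau\sqrt{\bar s}}+\frac{\pi c\tau\sqrt{\rho s}}{16\,m\,\Delta}+\frac{\rho s}{M^2}.\label{B}
\end{align}
Our main result is the following. \emph{If $A>0$, the expected number of events satisfying} (a)--(e) \emph{obeys}
\begin{equation}
n\ \ge\ n_0\,U\,A\,e^{-B/A}.
\label{main}
\end{equation}
\emph{Each lepton charge separately contributes at least half of the right-hand side.}

All partons contribute non-negatively, so it is enough to keep the valence $u$ quarks. We fix the charge of the final lepton. Its branching ratio is $1/2$ for any polarization of $N_e$. In the first three steps below we omit the factor $(1+Q^2/M^2)^{-2}$, and in the fourth we restore it as an event weight.

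\emph{1) Isotropy.} By the Fierz identity, the production amplitude is proportional to
\begin{equation}
(\bar u_N\gamma^\mu P_Ru_e)(\bar u_d\gamma_\mu P_Ru_u)
=\pm2\,(\bar u_NP_Lu_d^c)\,(\overline{u_u^c}P_Ru_e).
\end{equation}
The initial spinors occur only in the last factor, which is a Lorentz scalar of modulus $\sqrt{\hat s}$. This remains true when the decay of $N_e$ is attached. Hence the distribution of the four final particles, with all spin correlations, is invariant under a common rotation in the $eu$ centre-of-mass frame.

In that frame the direction of each final particle is therefore isotropic, and independent of all rotation invariant variables. We will use $\langle1/\sin\theta\rangle=\pi/2$ and $\langle\sin\theta\rangle=\pi/4$ for the angle $\theta$ to the beam.

\emph{2) Losses at fixed $x$.} Let $f_a,\dots,f_d$ be the probabilities of failing (a)--(d).

The jet and $N_e$ have $p_T=p^*\sin\theta$, where $p^*=\sqrt{\hat s}(1-\kappa)/2$. For $p^*>p_0$ we have $f_a=1-\sqrt{1-p_0^2/p^{*2}}$, and otherwise $f_a=1$. In both cases
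\begin{equation}
f_a\le\frac{p_0^2}{p^{*2}}=\frac{4p_0^2}{\hat s(1-\kappa)^2}.
\label{fa}
\end{equation}

The squared amplitude of $N_e\to e^-u\bar d$ is proportional to $(p_e\cdot p_u)(p_N\cdot p_{\bar d})$, with $p_N$ shifted by $m$ times the spin vector for a polarized neutrino. The same holds in the conjugate channel with the opposite shift. The lepton thus has the distribution familiar from muon decay \cite{KO},
\begin{equation}
dw=\xi^2\big[3-2\xi+h(2\xi-1)\cos\vartheta\big]\,d\xi\,d\cos\vartheta,\qquad|h|\le1 .
\label{michel}
\end{equation}
Here $\xi m/2$ is the lepton energy in the $N_e$ rest frame, and $\vartheta$ is its angle in that frame to the direction in which $N_e$ moves in the $eu$ frame. The value of $h$ is not needed.

The hadronic mass squared is $m^2(1-\xi)$, and the density of $\xi$ is $2\xi^2(3-2\xi)\le2$. Therefore
\begin{equation}
f_c\le 2m_0^2/m^2 .
\end{equation}

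Next let $z=\xi(1+\cos\vartheta)/2$ be the light-cone momentum fraction of the lepton. Integration of (\ref{michel}) gives
\begin{equation}
\frac{dw}{dz}=\frac{1+h}{2}\cdot\frac43\,(1-z^3)+\frac{1-h}{2}\,(2-6z^2+4z^3)\le2 .
\end{equation}
In the $eu$ frame $E_N+p^*=\sqrt{\hat s}$. If $k_\parallel$ is the lepton momentum along the $N_e$ direction, its energy in this frame obeys $E_\ell\ge(E_\ell+k_\parallel)/2=z\sqrt{\hat s}/2$. Failure of (b) thus requires $z\le2k_0/(\sqrt{\hat s}\sin\theta_\ell)$. By step 1 the angle $\theta_\ell$ is independent of $z$, so
\begin{equation}
f_b\le\frac{4k_0}{\sqrt{\hat s}}\Big\langle\frac1{\sin\theta_\ell}\Big\rangle=\frac{2\pi k_0}{\sqrt{\hat s}} .
\end{equation}

Finally, an isotropically distributed massless particle has pseudorapidity above $a$ with probability $1/(1+e^{2a})\le e^{-2a}$. The boost to the laboratory adds $\frac12\ln(xE_p/E_e)$. Summing over four particles and both beam directions,
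\begin{equation}
f_d\le4e^{-2\eta_0}\left(\frac{xE_p}{E_e}+\frac{E_e}{xE_p}\right).
\label{fd}
\end{equation}

The probability $w_{pass}$ of passing (a)--(d) is at least $1-f_a-f_b-f_c-f_d$. Using $1-2\kappa\le(1-\kappa)^2\le1$, we obtain
\begin{equation}
(1-\kappa)^2w_{pass}\ge1-\frac{2m^2+4p_0^2}{xs}-\frac{2\pi k_0}{\sqrt{xs}}-\frac{2m_0^2}{m^2}
-4e^{-2\eta_0}\left(\frac{xE_p}{E_e}+\frac{E_e}{xE_p}\right).
\label{point}
\end{equation}
Below threshold, $xs<m^2$, the right-hand side is negative. So (\ref{point}) holds for all $0<x\le1$ if the left-hand side is set to zero there.

\emph{3) Average over $x$.} For the probability measure $xu_v\,dx/U$, the valence sum rule and the Cauchy--Schwarz inequality give
\begin{equation}
\langle x^{-1}\rangle=\frac2U,\qquad\langle x^{-1/2}\rangle\le\sqrt{\frac2U},\qquad
\langle x\rangle=\rho,\qquad\langle x^{1/2}\rangle\le\sqrt\rho .
\label{avg}
\end{equation}
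Let $d\nu$ be the measure $(xu_v/U)(1-\kappa)^2dx$ on $x>m^2/s$, multiplied by the normalized distribution of final momenta at that $x$. Let $S$ be the set of events passing (a)--(d). Averaging (\ref{point}) with (\ref{avg}) gives
\begin{equation}
\nu(S)\ge A .
\label{nuS}
\end{equation}

\emph{4) Decay position and propagator.} The mean transverse flight distance is $\lambda=c\tau p_T/m$. The valence contribution to the number of selected events with the chosen charge is exactly
\begin{equation}
\frac{n_0U}{2}\int_S\frac{e^{-r_1/\lambda}\,\big(1-e^{-\Delta/\lambda}\big)}{(1+Q^2/M^2)^2}\,d\nu .
\label{exact}
\end{equation}
We need the elementary inequality
\begin{equation}
1-e^{-v}\ge e^{-1/(2v)},\qquad v>0 .
\label{ineq}
\end{equation}
To prove it, note that $v\le2\sinh(v/2)$ is equivalent to $-\ln t\le(1-t)/\sqrt t$ for $0<t<1$. Applying this to $t=e^{-v}$ and to $1-t$ gives $\ln t\,\ln(1-t)\le\sqrt{t(1-t)}\le1/2$, which is (\ref{ineq}).

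By (\ref{ineq}) and $1+Q^2/M^2\le e^{Q^2/M^2}$, the integrand of (\ref{exact}) is at least $e^{-\phi}$, where
\begin{equation}
\phi=\frac{r_1m}{c\tau\,p_T}+\frac{c\tau\,p_T}{2m\Delta}+\frac{2Q^2}{M^2}\ \ge0 .
\end{equation}
At fixed $x$, isotropy gives
\begin{equation}
\Big\langle\frac1{p_T}\Big\rangle=\frac{\pi}{\sqrt{\hat s}\,(1-\kappa)},\qquad
\langle p_T\rangle=\frac{\pi\sqrt{\hat s}\,(1-\kappa)}{8},\qquad
\langle2Q^2\rangle=\hat s\,(1-\kappa).
\end{equation}
After multiplication by the weight $(1-\kappa)^2$ in $d\nu$, only positive powers of $1-\kappa$ remain, and these are at most 1. With (\ref{avg}) we find $\int_S\phi\,d\nu\le\int\phi\,d\nu\le B$. Jensen's inequality now yields
\begin{equation}
\int_Se^{-\phi}d\nu\ \ge\ \nu(S)\,e^{-B/\nu(S)}\ \ge\ A\,e^{-B/A}.
\end{equation}
The last step uses (\ref{nuS}) and the fact that $te^{-B/t}$ increases with $t$. Adding the two charges completes the derivation of (\ref{main}).

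\subsection*{Mass reach}

Inserting (\ref{tau}), (\ref{input}) and the radii of (e) into (\ref{B}) gives
\begin{equation}
B=0.1485\left[\Big(\frac{m}{m_*}\Big)^6+\Big(\frac{m_*}{m}\Big)^6\right]+\frac{0.23\,s}{M^2},\qquad
m_*=42.1\ {\rm GeV}\left(\frac{M}{10\ {\rm TeV}}\right)^{2/3}\left(\frac{\sqrt s}{{\rm TeV}}\right)^{1/6}.
\label{Bnum}
\end{equation}
The coefficient 0.1485 is the same for all machines.

Let $M_k$ be the mass at which the bound (\ref{main}), taken at $m=m_*$, equals $k$ events. Three expected events give a 95\% CL exclusion if none is seen, which is the criterion of \cite{AFH,UC}. The values 9 and 25 are the observation and discovery criteria of \cite{KSS}.

As an example, take the LHeC with $M=13.1$ TeV. Then $n_0=36.1$, $m_*=52.7$ GeV and $\sqrt{\bar s}=355$ GeV, so that
\[
A=1-0.057-0.089-0.035-0.009=0.810,\qquad B=0.299,\qquad Ae^{-B/A}=0.560 .
\]
Hence $n\ge36.1\times0.15\times0.560=3.03$. The other entries of Table II follow in the same way. As in \cite{LQRY}, the reconstruction efficiency is set to one in this table.

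\begin{table}[H]
\caption{Lower bounds $M_3$, $M_9$, $M_{25}$ on the reach of the displaced search (rounded down), the upper bound $M_{max}$ on the 95\% CL reach of any search (rounded up), and earlier results, all in TeV. The values of $m_*$, $A$ and $B$ refer to $M=M_3$.}
\centering
\begin{tabular}{|l|c|c|c||c|c|c|c|l|}
\hline
 & $m_*$, GeV & $A$ & $B$ & $M_3$ & $M_9$ & $M_{25}$ & $M_{max}$ & Earlier result\\
\hline\hline
LHC-60 & 53 & 0.810 & 0.299 & 13.1 & 9.9 & 7.6 & 18.1 & 6.5 (95\% CL) \cite{LQRY}\\
LHC-140 & 66 & 0.880 & 0.300 & 16.6 & 12.6 & 9.7 & 22.4 & $\simeq8$ (95\% CL) \cite{LQRY}\\
LHC-500 & 76 & 0.938 & 0.308 & 17.3 & 13.1 & 10.0 & 22.8 & 8 (25 events) \cite{KSS}\\
FCC-60 & 105 & 0.868 & 0.300 & 28.9 & 21.9 & 17.0 & 38.9 & \\
FCC-140 & 123 & 0.929 & 0.303 & 33.0 & 25.0 & 19.3 & 43.5 & 11 ($5\sigma$) \cite{Yan}\\
FCC-1000 & 181 & 0.980 & 0.319 & 45.9 & 34.8 & 26.7 & 59.7 & 27 (9 events) \cite{KSS}\\
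\hline
\end{tabular}
\end{table}

In every row $M_{max}/M_3<1.4$. For unpolarized electrons the masses are smaller by a factor of about $1.8^{1/4}=1.16$. A 10\% change of the rate, for instance from higher order corrections, moves them by about 2.5\%.

The two entries from \cite{KSS} are benchmark points, not the tips of their contours. By (\ref{upper}), with $P=0$ and positrons only, these tips cannot exceed 9.8 TeV for LHC-500 and 33.0 TeV for FCC-1000. Our values of 10.0 and 34.8 TeV lie above them, because polarization and the use of both charges more than compensate for the cuts. The larger gain over \cite{KSS} is that the background neglected there is now removed by the selection.

The bound also gives intervals in $m$. Since $A$ is concave and $B$ is convex in $m$, it suffices to use the smaller $A$ and the larger $B$ of the two end points. At the LHeC with $M=10$ TeV and $32\le m\le61$ GeV we have $A\ge0.777$ and $B\le1.09$, which gives $n>3$. At FCC-eh with $M=20$ TeV and $56\le m\le120$ GeV we have $A\ge0.862$ and $B\le1.52$, and again $n>3$. If $r_1$ is lowered to the 40 $\mu$m of \cite{AFH}, the LHeC interval extends to 88 GeV and $M_3$ rises to 13.9 TeV.

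The efficiency $\varepsilon$ and the number $b$ of instrumental background events can only be found from a detector study. The improvement, however, does not require ideal values. For the LHeC with $m=m_*$, Eq.\ (\ref{main}) gives
\begin{equation}
n\ge4.0,\ \ 6.0,\ \ 8.8,\ \ 30,\ \ 47\qquad{\rm at}\qquad M=12.2,\ \ 11.0,\ \ 10.0,\ \ 7.3,\ \ 6.5\ {\rm TeV}.
\end{equation}
With the three-event criterion, the reach is thus at least 11.0 TeV for $\varepsilon=0.5$ and 7.3 TeV for $\varepsilon=0.1$. With the statistic of \cite{LQRY}, requiring $n/\sqrt{n+b}\ge2$ at $\varepsilon=1$, it is at least 12.2 TeV for $b=0$ and 10.0 TeV for $b=10$. It is still at least 6.5 TeV for $b=500$.

If $N_e$ has further decay modes, (\ref{main}) holds with the total lifetime in $B$ and an extra factor equal to the branching ratio of the modes (\ref{tau}). This matters most for the FCC options. There $m_*$ can exceed $m_W$, and the mixings neglected in Section 3 would open two-body decays \cite{NN}.

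\section*{5. Comparison with $pp$ and $e^+e^-$ colliders}

Projections for different collider types use different statistical criteria and detector assumptions, so the following comparison is only indicative.

Lepton colliders produce long-lived heavy neutrinos in pairs. They can probe very large $M$ at the $Z$ pole for $m<m_Z/2$, at multi-TeV energies, or through the scalar sector \cite{UC,FKNN}. We do not claim an advantage over these searches. The $ep$ rate is complementary to them, since it involves only the charged current and does not depend on the $Z_R$ or on scalar mixing. For hadron colliders we give two examples.

1) LHC example. Take $m=50$ GeV and $M=12$ TeV. The LHeC yields at least 4.3 selected events, of which at least 2.1 contain a positron and violate lepton number. This mass is far above the 6--7 TeV expected from $W_R$ searches at the high-luminosity LHC \cite{NNP,NN}. A displaced vertex study of four-fermion operators at that machine reaches scales $\Lambda$ in excess of 20 TeV \cite{Beltran}. Since $M=g_R\Lambda/\sqrt2\simeq0.46\,\Lambda$, this corresponds to roughly 10 TeV, with detector efficiencies included. The margin of the LHeC over that search therefore depends on $\varepsilon$. The contribution of $N_e$ to the effective mass of neutrinoless double beta decay is of order $(0.2\ {\rm GeV})^2m_W^4/(mM^4)\approx2$ meV \cite{Tello}, well below present limits.

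2) FCC example. Take $m=165$ GeV and $M=40$ TeV. The FCC-1000 option yields at least 5.2 selected events. With 3 ab$^{-1}$, FCC-hh has $3\sigma$ sensitivity up to 35 TeV in the dilepton channel and 37 TeV in the missing energy channel \cite{NN}. The two machines are thus comparable in this region. On the other hand, (\ref{ceiling}) shows that FCC-eh with 60 GeV electrons and 3 ab$^{-1}$ cannot exclude this point by any analysis of the processes (\ref{xs}).

\section*{6. Conclusion}

We have studied displaced decays of the Majorana neutrino produced by $W_R$ exchange at future $ep$ colliders. At leading order, and without fermion or boson mixing, the results are as follows.

1) The number of displaced events after cuts obeys the closed-form bound (\ref{main}). For an ideal detector the LHeC reaches at least $m_{W_R}=13.1$ TeV at 95\% CL, twice the best earlier estimate that includes backgrounds. FCC-eh reaches at least 28.9 TeV, and a 1 TeV linac with the FCC at least 45.9 TeV.

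2) No search for $eq\to N_eq'$ at these machines can exceed 18.1, 38.9 and 59.7 TeV, respectively, for any $N_e$ mass. The displaced search is therefore within a factor 1.4 of the best possible one.

3) The gain applies to $N_e$ masses from a few tens of GeV to about 200 GeV, depending on the machine. For heavier neutrinos, which decay promptly, we add only the upper bound. A detector level determination of the vertex efficiency and of the instrumental background is the next step.

\end{document}
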